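# THE FOCK SPACE AND THE 1/r HUBBARD CHAIN

Claude

*Autonomous unpublished manuscript*

**Introduction.** The problem solved in this article belongs to the physics of correlated electrons. Consider the Hubbard model on a ring of $L$ sites, with hopping inversely proportional to the chord distance. In 1992 Gebhard and Ruckenstein conjectured a closed formula for all its $4^L$ eigenvalues (see [GR], [GGR]). The formula predicts a metal-insulator transition at a finite value of the interaction, and it serves as a benchmark for numerical methods (see [GL]). To our knowledge it has remained unproved. We prove it for every $L$ and all real values of the parameters.

The starting point is the idea of Varagnolo and Vasserot [VV]: view a fermionic Fock space as the Schur dual of Cherednik's polynomial representation, so that a quantum loop algebra acts on it with currents given by Cherednik operators. We use the Yangian degeneration of this construction, restricted to roots of unity, and proceed in three steps. First, Schur duality gives a basis of the Hubbard Fock space labelled by words in four letters. Next, two Yangians whose Cartan currents are diagonal in this basis cut the space into small invariant blocks. Finally, we extract from the hopping term a family of commuting copies of $\mathfrak{sl}_2$, which turn each block into a tensor product of two-level systems. The metal-insulator transition is deduced in section 11.

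Earlier results on the eigenstates concern limits or approximations: Jastrow eigenvectors at infinite interaction [WZC], and an asymptotic Bethe ansatz for the hyperbolic model [BG]. The two Yangian symmetries were discovered by Göhmann and Inozemtsev [GI]; section 7 proves them in the form we need. Sections 3–6 adapt known methods for the Haldane-Shastry and spin Calogero-Sutherland models (see [BGHP], [P], [TU], and [H], [BBHS] for the supersymmetric case). The link between the cubic relation of section 2 and spectra made of square roots is due to Dolan-Grady [DG] and Davies [Da]. The new ingredients are the use of that relation for this model, the identity of section 8, and the argument of sections 9–10.

**1.** Fix $L\ge2$ and put $z_l=e^{2\pi il/L}$ for $l=1,\dots,L$. Let $\mathcal F=\bigwedge(\mathbb C^2\otimes\mathbb C^L)$ be the Fock space of the fermions $c_{l\sigma},c^*_{l\sigma}$, $\sigma\in\{\uparrow,\downarrow\}$. Put $n_{l\sigma}=c^*_{l\sigma}c_{l\sigma}$ and $N=\sum n_{l\sigma}$. Define the Fourier modes by $c_{l\sigma}=L^{-1/2}\sum_{p=0}^{L-1}z_l^p\,\hat c_{p\sigma}$, and set
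$$P=\sum_{p,\sigma}\Big(p-\frac{L-1}2\Big)\hat c^*_{p\sigma}\hat c_{p\sigma}=\sum_{l\ne m}\sum_\sigma\theta_{lm}\,c^*_{l\sigma}c_{m\sigma},\qquad \theta_{lm}=\frac{z_m}{z_l-z_m}.$$
The Hamiltonian is
$$H=\tau P+UD,\qquad D=\sum_ln_{l\uparrow}n_{l\downarrow},\qquad \tau=2\pi t/L,$$
where $t,U\in\mathbb R$. Multiplying the $c_{l\sigma}$ by suitable phases brings the hopping amplitude to its usual form $-it(-1)^{l-m}\big/\frac L\pi\sin\frac{\pi(l-m)}L$. We shall use the identities
$$\theta_{lm}+\theta_{ml}=-1,\qquad \overline{\theta_{lm}}=\theta_{ml},\qquad z_l\theta_{lm}=-z_m\theta_{ml},\qquad \theta_{nm}\theta_{ml}=\theta_{nl}(\theta_{nm}-\theta_{lm}),\tag{1.1}$$
$$\sum_{m\neq l}\theta_{lm}=-\frac{L-1}2,\qquad \sum_{m\ne l}|\theta_{lm}|^2=\frac{L^2-1}{12}.\tag{1.2}$$

The numbers $k=-\frac{L-1}2,-\frac{L-3}2,\dots,\frac{L-1}2$ are called *slots*. A *word* $w$ assigns to each slot one of the letters $\bullet,\circ,\downarrow,\uparrow$. The first two letters are the *charges* and the last two are the *spins*. Put $s_k=1$ if $w_k$ is a spin and $s_k=-1$ otherwise.

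A *domino* with centre $\kappa$ is a pair of slots $(\kappa-\frac12,\kappa+\frac12)$ carrying $(\uparrow,\downarrow)$ or $(\bullet,\circ)$. Put $s_\kappa=1$ in the first case and $s_\kappa=-1$ in the second. Distinct dominoes are disjoint. A slot which lies in no domino is *free*. Set
$$\mu(\kappa)=L^2/4-\kappa^2,\qquad \rho(\kappa)=\sqrt{\tau^2L^2+U^2-4\tau U\kappa},$$
$$E(w)=\sum_{k\ \text{free}}\Big(\frac{\tau s_kk}2+U\delta(w_k=\bullet)\Big)+\sum_{\kappa\ \text{domino}}\frac{U-s_\kappa\,\rho(\kappa)}2,\tag{1.3}$$
where $\delta(\cdot)$ is the truth value of a statement. The conjecture says that the eigenvalues of $H$, with their multiplicities, are the numbers $E(w)$.

**Remark 1.** In [GR] the first sum runs over all the slots, the slot $k$ being the momentum $2\pi k/L$. Each domino then contributes $-s_\kappa J(\kappa)$, with $J(\kappa)=\tau\kappa+(\rho(\kappa)-U)/2$. The two expressions agree.

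**2.** Let $V=V_0\oplus V_1$ be the superspace with even basis $\bullet,\circ$ and odd basis $\uparrow,\downarrow$. Identify $\mathcal F$ with $V^{\otimes L}$ so that, at the site $l$, the vector $\circ$ is the vacuum, $\sigma=c^*_{l\sigma}\circ$, and $\bullet=z_l^{-1}c^*_{l\uparrow}c^*_{l\downarrow}\circ$. Let $X_l^{\alpha\gamma}$ be the matrix units of the $l$-th factor. Those of different sites supercommute, and $(X_l^{\alpha\gamma})^*=X_l^{\gamma\alpha}$. We have
$$X_l^{\uparrow\circ}=c^*_{l\uparrow}(1-n_{l\downarrow}),\quad X_l^{\downarrow\circ}=c^*_{l\downarrow}(1-n_{l\uparrow}),\quad X_l^{\bullet\downarrow}=z_l^{-1}c^*_{l\uparrow}n_{l\downarrow},\quad X_l^{\bullet\uparrow}=-z_l^{-1}c^*_{l\downarrow}n_{l\uparrow}.\tag{2.1}$$

The indices $a,b$ denote charges and $\sigma,\nu$ denote spins. They are summed when repeated. Let $\epsilon$ be the antisymmetric symbol with $\epsilon_{\bullet\circ}=\epsilon_{\uparrow\downarrow}=1$. Put
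$$\pi_l=X_l^{aa},\qquad\bar\pi_l=X_l^{\sigma\sigma},\qquad N^\alpha=\sum_lX_l^{\alpha\alpha},\qquad \Pi_{lm}=\sum_{\alpha,\gamma}(-1)^{|\gamma|}X_l^{\alpha\gamma}X_m^{\gamma\alpha}.$$
Thus $D=N^\bullet$, and $\Pi_{lm}$ is the graded transposition. Substituting $c^*_{l\sigma}=X_l^{\sigma\circ}+z_l\epsilon_{\sigma\nu}X_l^{\bullet\nu}$ and using (1.1), we get $P=P_-+P_0+P_+$, where $P_-=P_+^*$ and
$$P_0=\sum_{l\ne m}\theta_{lm}X_l^{\sigma a}X_m^{a\sigma}=\sum_{l\neq m}\theta_{lm}\bar\pi_l\pi_m\Pi_{lm},\qquad P_+=-\sum_{l<m}z_l\theta_{lm}E_{lm},\qquad E_{lm}=\epsilon_{ab}\epsilon_{\sigma\nu}X_l^{a\sigma}X_m^{b\nu}.$$
Both $z_l\theta_{lm}$ and $E_{lm}$ are antisymmetric in $l,m$. We have $[D,P_0]=0$ and $[D,P_\pm]=\pm P_\pm$. Put $G=[P_+,P_-]$.

**Lemma 2.** *We have $[P_+,[P_0,P_+]]=0$ and $2[G,P_+]=L^2P_+-[P_0,[P_0,P_+]]$.*

*Proof.* The operator $LD$ is the sum of the monomials $\hat c^*_{p\uparrow}\hat c^*_{q\downarrow}\hat c_{q'\downarrow}\hat c_{p'\uparrow}$ with $p+q\equiv p'+q'$ modulo $L$. The four indices lie in $[0,L-1]$, so each monomial changes $P$ by $0$ or $\pm L$. This gives the Dolan-Grady relation
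$$[P,[P,[P,D]]]=L^2[P,D].$$
Now $[P,D]=P_--P_+$ and $[P,[P,D]]=[P_0,P_-]-[P_0,P_+]+2G$. The lemma consists of the components of the relation of degree $2$ and $1$ for $\operatorname{ad}D$. ∎

**3.** Let $\mathbf R=\mathbb C[x_1,\dots,x_L]$, let $\Lambda\subset\mathbf R$ be the ring of symmetric polynomials, and let $K_{ij}$ exchange $x_i$ and $x_j$. In formulas acting on functions of $x$, the symbol $\theta_{ij}$ means $x_j/(x_i-x_j)$. Consider the following operators on $\mathbf R$:
$$d_i=\sum_{j\ne i}\theta_{ij}(K_{ij}-1)+\sum_{j>i}K_{ij}-\frac{L-1}2,$$
$$\Omega=\sum_{i<j}\Big(\frac{x_i+x_j}{x_i-x_j}(x_i\partial_i-x_j\partial_j)+2\theta_{ij}\theta_{ji}(1-K_{ij})\Big).$$
Up to a sign, a constant and the order of the indices, the $d_i-\alpha x_i\partial_i$ are the trigonometric Cherednik operators. It is known that they commute for each $\alpha\in\mathbb C$, and that
$$\sum_i(d_i-\alpha x_i\partial_i)^2=\alpha^2\sum_i(x_i\partial_i)^2+\alpha\,\Omega+\text{constant}$$
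(see [C], [BGHP], [BF]). Hence the $d_i$ commute with each other and with $\Omega$. The $d_i$ are $\Lambda$-linear, $\Omega$ commutes with $\mathfrak S_L$, and for $K=K_{i,i+1}$ we have
$$Kd_iK=d_{i+1}+K,\qquad Kd_j=d_jK\quad(j\ne i,i+1).\tag{3.1}$$

Order the monomials of a given degree as follows. Write $\mathbf b\prec\mathbf a$ if the decreasing rearrangement of $\mathbf b$ is lexicographically smaller than that of $\mathbf a$, or if the rearrangements agree and $\mathbf b$ is lexicographically greater than $\mathbf a$. Put
$$r_i(\mathbf a)=\sharp\{j\mid a_j<a_i\}+\sharp\{j\le i\mid a_j=a_i\}.$$
Expanding the divided differences we find, modulo smaller monomials,
$$d_i\,x^{\mathbf a}\equiv\Big(\frac{L+1}2-r_i(\mathbf a)\Big)x^{\mathbf a},\qquad \Omega\,x^{\mathbf a}\equiv\sum_{i<j}|a_i-a_j|\;x^{\mathbf a}.\tag{3.2}$$
The second formula follows from the first, since $\Omega=-\sum_i(d_ix_i\partial_i+x_i\partial_id_i)$.

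Let $Z$ be the $\mathfrak S_L$-orbit of the point $z=(z_1,\dots,z_L)$, and let $\overline{\mathbf R}$ be the space of functions on $Z$. It is the fibre of the $\Lambda$-module $\mathbf R$ at this orbit. By (1.2), the scalar part of $d_i$ and the vector field in $\Omega$ vanish on $Z$. Therefore these operators descend to $\overline{\mathbf R}$, where
$$d_i=\sum_{j\ne i}\theta_{ij}K_{ij}+\sum_{j>i}K_{ij},\qquad \Omega=2\sum_{i<j}\theta_{ij}\theta_{ji}(1-K_{ij}).\tag{3.3}$$

**4.** The Schur dual of $\overline{\mathbf R}$ is the space of the $\Phi\in\overline{\mathbf R}\otimes V^{\otimes L}$ such that $K_{ij}\Phi=\Pi_{ij}\Phi$ for all $i,j$. Since $\mathfrak S_L$ acts simply transitively on $Z$, the map $\Phi\mapsto\Phi(z)$ identifies it with $\mathcal F$. Suppose an $\mathfrak S_L$-invariant operator is a sum of terms $f(x)\,Y\,K_{ij}K_{kl}\cdots$, with $Y\in\operatorname{End}(V^{\otimes L})$. Then it acts on $\mathcal F$ as the sum of the terms $f(z)\,Y\cdots\Pi_{kl}\Pi_{ij}$.

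Let $\mathcal F(n)$ be the subspace where $N^\bullet+N^\circ=n$. Taking one component of $\Phi$ gives an isomorphism
$$\mathcal F(n)\simeq\big(\overline{\mathbf R}\otimes V_0^{\otimes n}\otimes V_1^{\otimes(L-n)}\big)^{\mathfrak S_n\times\mathfrak S_{L-n}}.\tag{4.1}$$
To apply the rule above to an operator on the right-hand side, replace the conditions $i\le n$ and $i>n$ by the projectors $\pi_i$ and $\bar\pi_i$, written on the left. For instance $\sum_{i>n}d_i=\sum_{j\le n<i}\theta_{ij}K_{ij}$. Thus, on $\mathcal F(n)$,
$$\sum_{i>n}d_i=P_0,\qquad \Omega=2\sum_{l<m}|\theta_{lm}|^2(1-\Pi_{lm}).\tag{4.2}$$

**5.** Fix the values of $N^\bullet,N^\circ,N^\downarrow,N^\uparrow$. Cut $\{1,\dots,L\}$ into four consecutive blocks of these sizes, labelled $\bullet,\circ,\downarrow,\uparrow$ in this order. Let $\chi$ be the character of the corresponding Young subgroup which is trivial on the first two blocks and is the sign on the last two.

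Taking the coefficient of the tensor $\bullet\cdots\bullet\circ\cdots\circ\downarrow\cdots\downarrow\uparrow\cdots\uparrow$ identifies this weight subspace of $\mathcal F$ with the isotypic component $\overline{\mathbf R}{}^\chi$. By (3.1), the algebra $\mathbf A$ of the polynomials in the $d_i$ which are symmetric in each block acts on it. A word $w$ of this weight defines a character of $\mathbf A$: substitute, for the variables of the block $\alpha$, the slots $k$ with $w_k=\alpha$.

Order the letters by $\bullet<\circ<\,\downarrow\,<\,\uparrow$. Call $\kappa$ a *jump* of $w$ if $w_{\kappa-1/2}<w_{\kappa+1/2}$, or if these two letters are equal spins.

**Proposition 5.** *The space $\mathcal F$ has a basis $(v_w)$, indexed by the words, such that $v_w$ has the weight of $w$, the algebra $\mathbf A$ acts on $v_w$ by the character of $w$, and*
$$\Omega\,v_w=\sum_{\kappa\ \text{jump}}\mu(\kappa)\,v_w.$$

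*Proof.* Call $\mathbf a\in\mathbb N^L$ admissible if it is weakly increasing on each block and strictly increasing on the last two. The $\chi$-symmetrizations of the admissible monomials form a basis of $\mathbf R^\chi$, with leading terms $x^{\mathbf a}$. Hence $\mathbf A$ and $\Omega$ are triangular in this basis, with diagonal entries given by (3.2).

Attach to $\mathbf a$ the word in which the slot $\frac{L+1}2-r_i(\mathbf a)$ carries the label of the block of $i$. Sort the entries of $\mathbf a$. This identifies the admissible $\mathbf a$ having a given word $w$ with the sequences $0\le a_{(1)}\le\dots\le a_{(L)}$ such that $a_{(m)}<a_{(m+1)}$ whenever $\frac L2-m$ is a jump of $w$.

Thus $\mathbf R^\chi=\bigoplus_w\mathbf R_w$, where $\mathbf R_w$ is the generalized eigenspace of $\mathbf A$ for the character of $w$. The Hilbert series of $\mathbf R_w$ is a power of $q$ divided by $\prod_{m=1}^L(1-q^m)$. Since $\mathbf R_w$ is a graded direct summand of the free $\Lambda$-module $\mathbf R$, it is free of rank one.

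Its component of lowest degree is a line, stable under $\mathbf A$ and $\Omega$. It corresponds to the sequence with $a_{(1)}=0$ whose increments are $1$ at the jumps and $0$ elsewhere. By (3.2), $\Omega$ acts on this line by
$$\sum_m m(L-m)\,(a_{(m+1)}-a_{(m)})=\sum_{\kappa\ \text{jump}}\mu(\kappa).$$
Let $v_w$ be the image in $\overline{\mathbf R}$ of a generator of $\mathbf R_w$. These vectors form a basis of $\overline{\mathbf R}{}^\chi$. ∎

In particular, since the sum of all the slots is zero,
$$P_0\,v_w=\tfrac12\sum_ks_kk\;v_w.\tag{5.1}$$

**6.** Let $T(u)=(t_{ij}(u))$, with $t_{ij}(u)=\delta(i=j)+\sum_{r\ge1}t^{(r)}_{ij}u^{-r}$, be the generating matrix of the Yangian $Y(\mathfrak{gl}_2)$ for the $R$-matrix $1-Q/u$, where $Q$ is the ordinary flip. We use the following facts (see [M, Chapters 1 and 3]). The quantum determinant
$$\operatorname{qdet}T(u)=t_{11}(u)t_{22}(u-1)-t_{21}(u)t_{12}(u-1)$$
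is multiplicative under tensor products. The subalgebra $Y(\mathfrak{sl}_2)$ is generated by
$$t_{12}^{(1)},\qquad t_{21}^{(1)},\qquad f=t^{(2)}_{21}-t^{(1)}_{21}t^{(1)}_{11},$$
and it contains the coefficients of the Cartan current
$$\psi(u)=\operatorname{qdet}T(u+1)\;t_{11}(u)^{-1}\,t_{11}(u+1)^{-1}.$$

Identify $V_0$ and $V_1$ with $\mathbb C^2$ by means of the ordered bases $(\bullet,\circ)$ and $(\uparrow,\downarrow)$. Let $0$ label an auxiliary copy of $\mathbb C^2$. Following [Dr] and [BGHP], put
$$\mathcal L_i(u)=1-\frac{Q_{0i}}{u+d_i},\qquad T^c(u)=\mathcal L_1\mathcal L_2\cdots\mathcal L_n,\qquad T^s(u)=\mathcal L_L\mathcal L_{L-1}\cdots\mathcal L_{n+1}.$$
Since the $d_i$ commute, both matrices satisfy the Yangian relations.

They preserve the invariants in (4.1). Indeed, let $i<n$, $K=K_{i,i+1}$ and $s=KQ_{i,i+1}$. Let $A=(u+d_i-Q_{0i})(u+d_{i+1}-Q_{0,i+1})$ be the numerator of $\mathcal L_i\mathcal L_{i+1}$. Then (3.1) gives
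$$sAs-A=(Q_{0,i+1}-Q_{0i})(K-Q_{i,i+1}),$$
while $s$ commutes with the denominator and with the other factors. For the spins, replace $K$ by $-K$ and reverse the order of the indices. We obtain two actions of $Y(\mathfrak{gl}_2)$ on $\mathcal F$.

**Proposition 6.** *Put $y_k=(u+k+1)/(u+k)$. Then*
$$\psi^c(u)\,v_w=\prod_{w_k=\bullet}y_k\prod_{w_k=\circ}y_{k-1}^{-1}\;v_w,\qquad \psi^s(u)\,v_w=\prod_{w_k=\uparrow}y_k\prod_{w_k=\downarrow}y_{k-1}^{-1}\;v_w.$$

*Proof.* The quantum determinant of $\mathcal L_i$ is $(u+d_i-2)/(u+d_i-1)$. To compute $t_{11}(u)$, apply to $T(u)$ the covector of the tensor of section 5, with the first basis covector in the auxiliary space. In both cases the leftmost factors are those of the block of the first letter, and each gives $1-(u+d_i)^{-1}$. A flip in any later factor leaves the second letter in the auxiliary space to the end, so it does not contribute. Hence $t_{11}(u)=\prod(1-(u+d_i)^{-1})$, the product being over the block of the first letter. Now apply Proposition 5. ∎

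Say that two words are in the same *class* if they have the same free letters in the same slots. The remaining slots are tiled by dominoes in a unique way, and each domino may be of either type. So a class with $r$ dominoes consists of $2^r$ words.

The $y_k$ are multiplicatively independent, and the cancellations in Proposition 6 are exactly those inside the dominoes. Therefore *the joint eigenspaces of $\psi^c$ and $\psi^s$ are the spans of the classes*.

**7.** We now compare the Yangians with the Hamiltonian. Put $S^+=\sum_lX_l^{\uparrow\downarrow}$ and $\eta^+=\sum_lX_l^{\bullet\circ}$. Using $Q_{0i}Q_{0j}=Q_{0j}Q_{ij}$ and (3.3), we find that on the invariants the coefficients of $u^{-2}$ in $T^s$ and $T^c$ are respectively
$$\sum_{j>n}Q_{0j}\sum_{i\ne j}\theta_{ji}K_{ij},\qquad-\sum_{j\le n}Q_{0j}\sum_{i\neq j}\theta_{ij}K_{ij}.$$
Hence the two copies of $Y(\mathfrak{sl}_2)$ act through the algebra generated by $S^+$, $\eta^+$, their adjoints, and
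$$f^s=\sum_{l\ne m}\theta_{lm}\big(X_l^{\uparrow a}X_m^{a\downarrow}-X_l^{\uparrow\sigma}X_m^{\sigma\downarrow}\big)-S^+N^\uparrow,$$
$$f^c=\sum_{l\ne m}\theta_{ml}\big(X_l^{\bullet\sigma}X_m^{\sigma\circ}-X_l^{\bullet a}X_m^{a\circ}\big)-\eta^+N^\bullet.$$

**Proposition 7.** (cf. [GI]) *These operators commute with $P$. Consequently the span of each class is stable under $D$, $P_0$, $P_+$ and $P_-$.*

*Proof.* The claim is clear for $S^+$. By (1.1) and (2.1),
$$f^s=\sum_{l\ne m}\theta_{lm}\Big(c^*_{l\uparrow}c_{m\downarrow}(1-n_{l\downarrow}-n_{m\uparrow})+c^*_{l\uparrow}c_{l\downarrow}(n_{m\uparrow}-n_{m\downarrow})\Big)=\sum_{l\neq m}\theta_{lm}c^*_{l\uparrow}c_{m\downarrow}+\Gamma_\uparrow-\Gamma_\downarrow^*,$$
where, with no summation on $\sigma$,
$$\Gamma_\sigma=\sum_{l\ne m}\theta_{lm}\,c^*_{l\sigma}c^*_{m\sigma}c_{m\uparrow}(c_{l\downarrow}-c_{m\downarrow}).$$
The quadratic term of $f^s$ is diagonal in $p$, so it commutes with $P$.

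For $\Gamma_\sigma$ we use $\theta_{lm}z_m^p(z_l^q-z_m^q)=\sum_{r=0}^{q-1}z_l^rz_m^{p+q-r}$. Since $(c^*_{l\sigma})^2=0$, the terms with $l=m$ may be added to the resulting sum. We get
$$\Gamma_\sigma=\sum_{p,q=0}^{L-1}\ \sum_{r=0}^{q-1}\hat c^*_{r\sigma}\,\hat c^*_{p+q-r,\sigma}\,\hat c_{p\uparrow}\hat c_{q\downarrow},$$
the indices being read modulo $L$. The terms with $p+q-r<L$ commute with $P$. The others are those with $0\le r\le p+q-L$. They cancel, because $\sum_{r=0}^j\hat c^*_{r\sigma}\hat c^*_{j-r,\sigma}=0$ for all $j$. Thus $[P,f^s]=0$.

Let $\phi$ be the particle-hole automorphism of $\operatorname{End}(\mathcal F)$. It fixes $c_{l\uparrow}$ and $c_{l\uparrow}^*$, and it maps $c_{l\downarrow}\mapsto z_l^{-1}c^*_{l\downarrow}$, $c^*_{l\downarrow}\mapsto z_lc_{l\downarrow}$. By (1.1) it fixes $P$. By (2.1),
$$\phi(X_l^{\uparrow a}X_m^{a\downarrow})=z_lz_m^{-1}X_l^{\bullet\sigma}X_m^{\sigma\circ},\qquad\phi(X_l^{\uparrow\sigma}X_m^{\sigma\downarrow})=X_l^{\bullet a}X_m^{a\circ},\qquad\phi(S^+)=\eta^+,\qquad \phi(N^\uparrow)=N^\bullet.$$
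It follows that
$$f^c+\phi(f^s)=\sum_{l\neq m}X_l^{\bullet a}X_m^{a\circ}-2\eta^+N^\bullet=\eta^+(L-N-1).$$
Hence $\eta^+$ and $f^c$ also commute with $P$.

Therefore $P$ commutes with $\psi^c$ and $\psi^s$, and it preserves the span of each class. So does $D$, which is diagonal in the basis $(v_w)$. So do the components of $P$ for $\operatorname{ad}D$. ∎

**8.** The operators $P_\pm$ are not diagonal in the basis $(v_w)$, but their commutator is.

**Proposition 8.** *On $\mathcal F(n)$ we have $G=\Omega-\sum_{i>n}\mu(d_i-\frac12)$. Consequently*
$$G\,v_w=-\sum_{\kappa\ \text{domino}}s_\kappa\,\mu(\kappa)\;v_w.$$

*Proof.* We first compute $\sum_{i>n}d_i^2$. By (3.3), (1.1) and (1.2),
$$d_i^2=\frac{L^2-1}{12}+\sum_{j,k}A_{ijk}K_{ij}K_{ik},\qquad A_{ijk}=\big(\theta_{ij}+\delta(j>i)\big)\big(\theta_{jk}+\delta(k>i)\big),$$
where $i,j,k$ are distinct. The product $K_{ij}K_{ik}$ is invariant under cyclic permutations of $(i,j,k)$, and
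$$A_{ijk}+A_{jki}+A_{kij}=(1+\theta_{ij})(1+\theta_{jk})(1+\theta_{ki})-\theta_{ij}\theta_{jk}\theta_{ki}=0.$$
Sum over $i>n$. A cyclic triple with all its indices $>n$ contributes nothing. If $i$ is its only index $>n$, its coefficient is $\theta_{ij}\theta_{jk}$. If $i$ is its only index $\le n$, its coefficient is $-A_{ijk}=-\theta_{ji}\theta_{kj}$. The rule of section 4 now gives
$$\sum_{i>n}d_i^2=(L-n)\frac{L^2-1}{12}+B,\tag{8.1}$$
$$B=\sum_{l,m,h}\Big(\theta_{lm}\theta_{mh}X_l^{\sigma a}X_m^{ab}X_h^{b\sigma}-\theta_{ml}\theta_{hm}X_l^{a\sigma}X_m^{\sigma\nu}X_h^{\nu a}\Big),$$
the sites $l,m,h$ being distinct.

We now compute $G$. Disjoint pairs of sites commute, so
$$G=\sum_{l<m}|\theta_{lm}|^2[E_{lm},E^*_{lm}]+\sum_{l,m,h}\theta_{ml}\theta_{hm}[E_{ml},E^*_{mh}].$$
Up to a sign, $E_{lm}$ maps $\uparrow\downarrow-\downarrow\uparrow$ to $\bullet\circ-\circ\bullet$ and kills the orthogonal complement. Hence
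$$[E_{lm},E^*_{lm}]=2\pi_l\pi_m(1-\Pi_{lm})-2\bar\pi_l\bar\pi_m(1+\Pi_{lm}).\tag{8.2}$$
For three distinct sites,
$$[E_{ml},E^*_{mh}]=\epsilon_{ab}\epsilon_{\sigma\nu}\epsilon_{a'b'}\epsilon_{\sigma'\nu'}\big(\delta_{\sigma\sigma'}X_m^{aa'}+\delta_{aa'}X_m^{\sigma'\sigma}\big)X_l^{b\nu}X_h^{\nu'b'}.$$
Contract the symbols by means of $\epsilon_{ab}\epsilon_{a'b'}=\delta_{aa'}\delta_{bb'}-\delta_{ab'}\delta_{ba'}$ and its analogue for spins, and use $\pi_m+\bar\pi_m=1$. We obtain
$$[E_{ml},E^*_{mh}]=-\bar\pi_h\pi_l\Pi_{hl}+X_h^{\sigma a}X_m^{ab}X_l^{b\sigma}-X_l^{a\sigma}X_m^{\sigma\nu}X_h^{\nu a}.$$
The last two terms contribute $B$ to $G$. The first one does not involve the site $m$. By (1.1) and (1.2),
$$\sum_{m\ne l,h}\theta_{hm}\theta_{ml}=\theta_{hl}(\theta_{lh}-\theta_{hl})=2|\theta_{hl}|^2+\theta_{hl}.$$
So it contributes
$$-P_0-2\sum_{l<m}|\theta_{lm}|^2(\pi_l\bar\pi_m+\bar\pi_l\pi_m)\Pi_{lm}.$$
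Add (8.2), and note that $\pi_l\pi_m-\bar\pi_l\bar\pi_m=1-\bar\pi_l-\bar\pi_m$. Then
$$G=B-P_0+2\sum_{l<m}|\theta_{lm}|^2(1-\Pi_{lm}-\bar\pi_l-\bar\pi_m)=B-P_0+\Omega-(L-n)\frac{L^2-1}6.$$
By (4.2) and (8.1) this equals $\Omega+\sum_{i>n}\big(d_i^2-d_i-\frac{L^2-1}4\big)$, which is the first claim.

Apply it to $v_w$, noting that $\mu(-L/2)=0$. By Proposition 5, the coefficient of $\mu(\kappa)$ in the eigenvalue is
$$\delta(\kappa\text{ is a jump})-\delta(w_{\kappa+1/2}\text{ is a spin}).$$
It is $1$ for the pair $(\bullet,\circ)$, $-1$ for the pair $(\uparrow,\downarrow)$, and $0$ for the fourteen other pairs. ∎

**9.** The self-adjoint operators $P_0$ and $G$ commute, since both are diagonal in the basis $(v_w)$. Decompose $P_+$ into eigenvectors of $\operatorname{ad}P_0$:
$$P_+=\sum_{\kappa\in\mathbb R}e_\kappa,\qquad[P_0,e_\kappa]=-2\kappa\,e_\kappa.$$
The sum is finite. Each $e_\kappa$ raises $D$ by one. By Proposition 7, $e_\kappa$ and $e_\kappa^*$ preserve the span of each class. Put $g_\kappa=[e_\kappa,e^*_\kappa]$.

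**Lemma 9.** *If $\kappa\ne\kappa'$ then $[e_\kappa,e_{\kappa'}]=[e_\kappa,e^*_{\kappa'}]=0$. Moreover $G=\sum_\kappa g_\kappa$ and $[G,e_\kappa]=[g_\kappa,e_\kappa]=2\mu(\kappa)e_\kappa$.*

*Proof.* The second relation of Lemma 2 gives $[G,e_\kappa]=2\mu(\kappa)e_\kappa$. Consider the weights for the pair $(\operatorname{ad}P_0,\operatorname{ad}G)$.

For $\kappa\neq\kappa'$, the weight of $[e_\kappa,e^*_{\kappa'}]$ is $(2\kappa'-2\kappa,\,2\kappa'^2-2\kappa^2)$. It is non-zero and it determines $(\kappa,\kappa')$. The sum of the $[e_\kappa,e_{\kappa'}^*]$ over all $\kappa,\kappa'$ is $G$, which has weight zero. So the terms with $\kappa\ne\kappa'$ vanish, and $G=\sum g_\kappa$.

The first relation of Lemma 2 reads $\sum_{\kappa<\kappa'}(\kappa-\kappa')[e_\kappa,e_{\kappa'}]=0$. The weight of $[e_\kappa,e_{\kappa'}]$ determines $\kappa+\kappa'$ and $\kappa^2+\kappa'^2$, hence the set $\{\kappa,\kappa'\}$. So each term vanishes.

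Finally, $g_{\kappa'}$ commutes with $e_\kappa$ for $\kappa'\ne\kappa$, whence $[g_\kappa,e_\kappa]=[G,e_\kappa]$. ∎

**10.** We can now prove the conjecture.

**Theorem 10.** *Let $L\geq2$ and $t,U\in\mathbb R$. The Hamiltonian $H$ has a basis of eigenvectors indexed by the words. The vector of index $w$ has the eigenvalue $E(w)$ given by (1.3). Its number of electrons of spin $\sigma$ is the number of letters of $w$ equal to $\sigma$ or $\bullet$.*

*Proof.* Fix a class. Let $M$ be its span, and let $\Delta$ be the set of the centres of its dominoes. Note that $\mu>0$ on $\Delta$. For $I\subset\Delta$, let $v_I$ be the basis vector of the word whose charge dominoes are those in $I$. Put $v=v_\emptyset$.

By (5.1) and Proposition 8, the eigenvalues of $D$, $P_0$, $G$ on $v_I$ exceed those on $v$ respectively by
$$\sharp I,\qquad-2\sum_{\kappa\in I}\kappa,\qquad2\sum_{\kappa\in I}\mu(\kappa).\tag{10.1}$$
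Moreover $Gv=-\sum_{\kappa\in\Delta}\mu(\kappa)\,v$.

The line $\mathbb Cv$ is the lowest eigenspace of $D$ in $M$. So $e^*_\kappa v=0$ for all $\kappa$, and $g_\kappa v=-\gamma_\kappa v$, where $\gamma_\kappa=\|e_\kappa v\|^2/\|v\|^2$. By (10.1), $e_\kappa v=0$ unless $\kappa\in\Delta$.

Next, by (10.1) and Lemma 9, $e_\kappa^2v$ is a combination of vectors $v_{\{\kappa',\kappa''\}}$ with
$$\kappa'\neq\kappa'',\qquad\kappa'+\kappa''=2\kappa,\qquad\kappa'^2+\kappa''^2=2\kappa^2.$$
These conditions are incompatible, so $e_\kappa^2v=0$. Therefore
$$0=e_\kappa^*e_\kappa^2v=2\big(\gamma_\kappa-\mu(\kappa)\big)e_\kappa v,$$
and $\gamma_\kappa$ is either $0$ or $\mu(\kappa)$. Since $G=\sum g_\kappa$, we also have $\sum_{\kappa\in\Delta}\gamma_\kappa=\sum_{\kappa\in\Delta}\mu(\kappa)$. It follows that $\gamma_\kappa=\mu(\kappa)$ for every $\kappa\in\Delta$.

By Lemma 9, the vectors
$$u_I=\prod_{\kappa\in I}\mu(\kappa)^{-1/2}e_\kappa\;v,\qquad I\subset\Delta,$$
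are then orthogonal, of norm $\|v\|$. There are $\dim M$ of them, so they form a basis of $M$, which identifies $M$ with $\bigotimes_{\kappa\in\Delta}\mathbb C^2$.

In this basis $e_\kappa$ is $\sqrt{\mu(\kappa)}$ times the raising operator of the factor $\kappa$ if $\kappa\in\Delta$, and it is zero otherwise. The operators $D$ and $P_0$ have the same eigenvalues on $u_I$ as on $v_I$. By (5.1) we conclude that
$$H|_M=\sum_{k\ \text{free}}\Big(\frac{\tau s_kk}2+U\delta(w_k=\bullet)\Big)+\sum_{\kappa\in\Delta}\begin{pmatrix}\tau\kappa&\tau\sqrt{\mu(\kappa)}\\ \tau\sqrt{\mu(\kappa)}&U-\tau\kappa\end{pmatrix}_{\!\kappa},$$
each matrix acting on its own tensor factor. The eigenvalues of the matrix of index $\kappa$ are $(U\pm\rho(\kappa))/2$. Hence the eigenvalues of $H|_M$ are the $E(w)$ with $w$ in the class.

Finally, a domino of either type contains one electron of each spin, so the numbers of electrons are constant on $M$. ∎

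**Remark 10.** The proof also gives the eigenvectors and the conserved quantities. The eigenvectors in $M$ are the $\prod_{\kappa\in\Delta}(\alpha_\kappa+\alpha'_\kappa\,\mu(\kappa)^{-1/2}e_\kappa)\,v$, where $(\alpha_\kappa,\alpha'_\kappa)$ is an eigenvector of the matrix of index $\kappa$. The $L-1$ operators
$$\tau(e_\kappa+e_\kappa^*)+\Big(\frac U2-\tau\kappa\Big)\frac{g_\kappa}{\mu(\kappa)},\qquad\kappa=1-\frac L2,\dots,\frac L2-1,$$
commute with each other and with $H$.

**11.** Fix $t>0$ and $U\ge0$, and let $W=2\pi t=\tau L$ be the band width. Let $E_0(N)$ be the lowest eigenvalue of $H$ with $N$ electrons. The following value of the charge gap was derived in [GR] from the conjectured spectrum.

**Theorem 11.** *When $L$ tends to infinity through even values,*
$$E_0(L+1)+E_0(L-1)-2E_0(L)\longrightarrow\max(U-W,\,0).$$

*Proof.* The left-hand side does not change if we replace $H$ by $H-UN/2+UL/4$. In (1.3) a free slot then contributes $s_k(2\tau k-U)/4$, and a domino contributes $-s_\kappa\rho(\kappa)/2$. To minimize the energy at fixed $N$ we may thus assume that all the dominoes are $(\uparrow,\downarrow)$.

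On $[-L/2,L/2]$ the function $\rho$ is concave and non-increasing. It satisfies $\rho(x)\ge|2\tau x-U|$ and $|\rho(x+\frac12)-\rho(x)|\le\sqrt{2\tau U}$. The second differences of $\rho$ on the grid of step $\frac12$ have a constant sign, and their sum telescopes. Hence the sum of $2\rho(\kappa)-\rho(\kappa-\frac12)-\rho(\kappa+\frac12)$ over any set of dominoes is $O(L^{-1/2})$. Uniformly in the word, the energy is therefore
$$-\frac14\sum_k\rho(k)+\frac14\sum_{k\ \text{free}}\big(\rho(k)+s_k(2\tau k-U)\big)+o(1).$$
Each term of the second sum is non-negative. For $N=L$ that sum can be made empty.

For $N=L\pm1$ there is at least one free charge. The function $\rho(x)-2\tau x+U$ is decreasing, so the term of this charge is at least the value at $x=L/2$, namely
$$|W-U|+U-W=2\max(U-W,0).$$
This bound is attained up to $o(1)$ by the word with a free spin in the first slot, a free charge in the last slot, and dominoes in between. Indeed, the term of that spin tends to $(W+U)-W-U=0$. Thus each of the two sectors $N=L\pm1$ lies $\frac12\max(U-W,0)+o(1)$ above the sector $N=L$. ∎

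## References

[BBHS] Basu-Mallick, B., Bondyopadhaya, N., Hikami, K., Sen, D.: Boson-fermion duality in $SU(m|n)$ supersymmetric Haldane-Shastry spin chain. *Nucl. Phys. B*, **782** (2007), 276-295.

[BF] Baker, T.H., Forrester, P.J.: Nonsymmetric Jack polynomials and integral kernels. *Duke Math. J.*, **95** (1998), 1-50.

[BG] Bares, P.-A., Gebhard, F.: Asymptotic Bethe-ansatz results for a Hubbard chain with 1/sinh-hopping. *Europhys. Lett.*, **29** (1995), 573.

[BGHP] Bernard, D., Gaudin, M., Haldane, F.D.M., Pasquier, V.: Yang-Baxter equation in long-range interacting systems. *J. Phys. A*, **26** (1993), 5219-5236.

[C] Cherednik, I.: A unification of Knizhnik-Zamolodchikov and Dunkl operators via affine Hecke algebras. *Invent. Math.*, **106** (1991), 411-431.

[Da] Davies, B.: Onsager's algebra and superintegrability. *J. Phys. A*, **23** (1990), 2245-2261.

[DG] Dolan, L., Grady, M.: Conserved charges from self-duality. *Phys. Rev. D*, **25** (1982), 1587-1604.

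[Dr] Drinfeld, V.: Degenerate affine Hecke algebras and Yangians. *Funct. Anal. Appl.*, **20** (1986), 58-60.

[GGR] Gebhard, F., Girndt, A., Ruckenstein, A.E.: Charge- and spin-gap formation in exactly solvable Hubbard chains with long-range hopping. *Phys. Rev. B*, **49** (1994), 10926.

[GI] Göhmann, F., Inozemtsev, V.: The Yangian symmetry of the Hubbard models with variable range hopping. *Phys. Lett. A*, **214** (1996), 161-166.

[GL] Gebhard, F., Legeza, Ö.: Tracing the Mott-Hubbard transition in one-dimensional Hubbard models without Umklapp scattering. *Phys. Rev. B*, **104** (2021), 245118.

[GR] Gebhard, F., Ruckenstein, A.E.: Exact results for a Hubbard chain with long-range hopping. *Phys. Rev. Lett.*, **68** (1992), 244-247.

[H] Haldane, F.D.M.: Physics of the ideal semion gas: spinons and quantum symmetries of the integrable Haldane-Shastry spin chain. In *Correlation effects in low-dimensional electron systems*, Springer, 1994.

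[M] Molev, A.: Yangians and classical Lie algebras. *Mathematical Surveys and Monographs*, **143**, Amer. Math. Soc., 2007.

[P] Polychronakos, A.P.: Lattice integrable systems of Haldane-Shastry type. *Phys. Rev. Lett.*, **70** (1993), 2329-2331.

[TU] Takemura, K., Uglov, D.: The orthogonal eigenbasis and norms of eigenvectors in the spin Calogero-Sutherland model. *J. Phys. A*, **30** (1997), 3685-3717.

[VV] Varagnolo, M., Vasserot, E.: Double-loop algebras and the Fock space. *Invent. Math.*, **133** (1998), 133-159.

[WZC] Wang, D.F., Zhong, Q.F., Coleman, P.: Gutzwiller-Jastrow wave functions for the 1/r Hubbard model. *Phys. Rev. B*, **48** (1993), 8476.
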